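\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A Short Proof of the Dyson, Airy, and Bessel Limits\\ for Spectral Projections of Sturm--Liouville Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bornemann [\textit{SIGMA} \textbf{12} (2016), 083] showed that rescaled spectral projections of Sturm--Liouville operators converge strongly to the Dyson, Airy, and Bessel projections. We prove his theorem by iterating one elementary norm inequality. The proof needs no resolvents, no Green's functions, and no criterion for essential selfadjointness. It covers all Bessel parameters $\alpha\geq0$, and it yields the limit law of the mean density without the pointwise convergence of kernels that was assumed in the original statement.
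\end{abstract}

\section{Introduction}

Real orthonormal functions $\phi_0,\dots,\phi_{n-1}$ on an interval $\Lambda$ define a determinantal process of $n$ points, whose correlation kernel and normalized mean density are
\[
K_n(x,y)=\sum_{j=0}^{n-1}\phi_j(x)\phi_j(y),\qquad \rho_n(x)=n^{-1}K_n(x,x).
\]
For the classical unitary ensembles the $\phi_j$ are eigenfunctions of a selfadjoint differential operator $L_n$, and $K_n=\chi_{(-\infty,0)}(L_n)$. Borodin and Olshanski \cite{BO,Ol}, working with difference operators, proposed to find the limits of such projections from the limits of the operators $L_n$. Bornemann~\cite{B} carried this out for Sturm--Liouville operators and obtained a universality theorem in the bulk, at a soft edge, and at a hard edge.

His proof rests on three pieces of spectral theory. Weyl's limit point theory supplies a core for the limit operator. A theorem of Stolz and Weidmann \cite{SW} leads from convergence on that core, through resolvents, to convergence of spectral projections. The limit projection is then recovered from the boundary values of a Green's function, by a theorem of de la Vall\'ee Poussin. We keep his rescaling of $L_n$ and dispense with all three.

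\subsection*{An inequality in place of resolvents}

Let $\tilde K_n$ and $\tilde L_n$ be the rescaled operators. As $\tilde L_n$ is negative on the range of $\tilde K_n$, we have
\begin{equation}\label{eq:basic}
\|\tilde K_nu\|\leq\|\tilde K_n(u-\eps\tilde L_nu)\|,\qquad u\in D(\tilde L_n),\quad \eps>0.
\end{equation}
We first let $n\to\infty$ in this inequality and iterate it afterwards. Only powers of the limit $1-\eps\tilde L$ then occur, and a Fourier, Airy, or Hankel transform turns them into powers of a scalar function. Where $0<\tilde L<1/\eps$ these powers tend to zero, which forces $\tilde K_nu\to0$. The same argument with the opposite sign applies to $I-\tilde K_n$. This proves convergence and identifies the limit at once.

\subsection*{Relation to earlier work}

The resulting criterion, Lemma~\ref{lem:key}, is a version of Rellich's classical theorem on spectral projections, stated for strong graph limits; see \cite[Section~VIII.7]{RS}. What we contribute is its direct proof and its use here. The recent streamlined treatment by Teschl, Wang, Xie, and Zhou \cite{TWXZ} still passes through resolvents, the Stone--Weierstrass theorem, and vague convergence of spectral measures. Detecting spectral subspaces by the powers of an operator is an idea from the proofs of the spectral theorem by Lengyel and Stone \cite{LS} and by Leinfelder \cite{Le}.

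The description of the limit kernels by unitary transforms is well known. Tao \cite[Section~3.3]{Tao} uses the Fourier transform in his heuristic derivation of the Dyson and Airy kernels; for the Bessel kernel and the Hankel transform see Tracy and Widom \cite{TW2} and Blower \cite{Bl}. We include the short classical proofs of unitarity, so that no eigenfunction expansion theorem enters. For Schr\"odinger operators, Deleporte and Lambert \cite{DL} prove locally uniform convergence of the kernels, with rates, by semiclassical analysis. We make no claim about that stronger mode of convergence.

\subsection*{The main result}

The three limit kernels are\footnote{The familiar quotient forms of the last two \cite{TW1,TW2} follow by integrating a Wronskian identity in $k$. If $a(k)$ and $b(k)$ denote the two factors under the integral, then $(\xi-\eta)ab$ equals $(a'b-ab')'$ in the Airy case and $(4k(ab'-a'b))'$ in the Bessel case.}
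\begin{gather*}
K_{\rm Dyson}(\xi,\eta)=\frac{\sin\pi(\xi-\eta)}{\pi(\xi-\eta)},\qquad
K_{\rm Airy}(\xi,\eta)=\int_0^\infty\Ai(\xi+k)\Ai(\eta+k)\,dk,\\
K^{(\alpha)}_{\rm Bessel}(\xi,\eta)=\frac14\int_0^1J_\alpha\big(\sqrt{\xi k}\big)J_\alpha\big(\sqrt{\eta k}\big)\,dk.
\end{gather*}
A scaling $x=\sigma_n\xi+\mu_n$ carries $K_n$ to the orthogonal projection with kernel
\[
\tilde K_n(\xi,\eta)=|\sigma_n|\,K_n(\sigma_n\xi+\mu_n,\sigma_n\eta+\mu_n).
\]
Kernels and densities are extended by zero outside their intervals. We write $\conv{s}$ for strong convergence of operators on $L^2$ and $\conv{w}$ for weak convergence of probability measures.

\begin{Theorem}[cf.\ {\cite[Theorem~1.3]{B}}]\label{thm:main}
Let $\Lambda$ be $\R$, $(0,\infty)$, or $(0,1)$. Let $p,q_n\in C^\infty(\Lambda)$ with $p>0$, and let $L_n$ be a selfadjoint realization in $L^2(\Lambda)$ of
\[
u\mapsto-(pu')'+(q_n-\lambda_n)u
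\]
such that $K_n=\chi_{(-\infty,0)}(L_n)$ has trace $n$. Suppose that, locally uniformly in $t\in\Lambda$,
\begin{equation}\label{eq:hyp}
\begin{gathered}
n^{-2\kappa'}\lambda_n=\omega+O(n^{-1}),\qquad n^{-2\kappa'}q_n(n^\kappa t)=q_*(t)+O(n^{-1}),\\
n^{2\kappa''}p(n^\kappa t)=p_*(t)+O(n^{-1}),
\end{gathered}
\end{equation}
where $p_*>0$, $\kappa\geq0$, and $\kappa+\kappa'+\kappa''=1$. Put
\[
\tilde\rho(t)=\frac1\pi\sqrt{\frac{(\omega-q_*(t))_+}{p_*(t)}},\qquad \tilde\rho_n(t)=n^\kappa\rho_n(n^\kappa t).
\]
\begin{itemize}
\item Bulk. If $q_*(t)<\omega$, $\mu_n=n^\kappa t$, and $\sigma_n=n^{\kappa-1}/\tilde\rho(t)$, then for every bounded interval $J$
\[
\tilde K_n\chi_J\conv{s}K_{\rm Dyson}\chi_J.
\]
\item Limit law. If $\int_\Lambda\tilde\rho=1$, then $\tilde\rho_n(t)\,dt\conv{w}\tilde\rho(t)\,dt$.
\item Soft edge. If $t_*\in\Lambda$ is a simple root of $q_*-\omega$, $\mu_n=n^\kappa t_*$, and $\sigma_n=n^{\kappa-2/3}(p_*(t_*)/q_*'(t_*))^{1/3}$, then for every $s\in\R$ and every interval $J\subset(s,\infty)$
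\[
\tilde K_n\chi_J\conv{s}K_{\rm Airy}\chi_J.
\]
\item Hard edge. Let $\Lambda$ be $(0,\infty)$ or $(0,1)$, and suppose that, for some $\gamma\geq0$,
\begin{equation}\label{eq:hard}
p(0)=0,\qquad p'(0)>0,\qquad q_n(x)=q(x)=\gamma^2x^{-1}+O(1)\quad(x\to0).
\end{equation}
Put $\alpha=2\gamma/\sqrt{p'(0)}$. If $\alpha<1$, let the boundary condition of $L_n$ at $0$ be
\begin{equation}\label{eq:bc}
2xu'(x)-\alpha u(x)=o(x^{-\alpha/2})\quad(x\to0).
\end{equation}
Then, with $\mu_n=0$ and $\sigma_n=p'(0)/(4\omega n^{2\kappa'})\to0^+$, for every bounded interval $J\subset(0,\infty)$
\[
\tilde K_n\chi_J\conv{s}K^{(\alpha)}_{\rm Bessel}\chi_J.
\]
\end{itemize}
\end{Theorem}

\begin{Remark}
Two assumptions of \cite{B} have been dropped: that the expansions \eqref{eq:hyp} can be differentiated, and, for the limit law, that $\tilde K_n(0,0)$ converges to the value of the limit kernel. The convention $\sigma_n\to0^+$ at the hard edge is that of \cite[Section~2, Limit Step~4]{B}. The expansions presuppose $n^\kappa t\in\Lambda$, so no separate restriction on $\kappa$ is needed when $\Lambda=(0,1)$.
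\end{Remark}

\subsection*{Outline of the paper}

Section~\ref{sec:proof} proves the theorem, and Section~\ref{sec:classical} records the consequence for the classical ensembles. The appendices contain the calculations for the Airy and Hankel transforms and an elementary lemma that is used only when $\alpha<1$.

\section{Proof of the main result}\label{sec:proof}

\subsection*{Preparatory Step 1: rescaling}

Let $\tilde\Lambda=(0,\infty)$ at the hard edge and $\tilde\Lambda=\R$ otherwise. In each case the interval $\tilde\Lambda_n=\sigma_n^{-1}(\Lambda-\mu_n)$ lies in $\tilde\Lambda$ and eventually contains any given compact subset of it. We regard $L^2(\tilde\Lambda_n)$ as a subspace of $L^2(\tilde\Lambda)$. Change variables in $L_n$ and multiply by $\tau_n\sigma_n^2$, where $\tau_n>0$ is at our disposal. This gives a selfadjoint operator in $L^2(\tilde\Lambda_n)$,
\[
\tilde L_nu=-(\tilde p_nu')'+\tilde q_nu,\qquad
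\tilde p_n(\xi)=\tau_np(\sigma_n\xi+\mu_n),\qquad
\tilde q_n(\xi)=\tau_n\sigma_n^2\big(q_n(\sigma_n\xi+\mu_n)-\lambda_n\big),
\]
with $\tilde K_n=\chi_{(-\infty,0)}(\tilde L_n)$.

If $\mu_n=n^\kappa t$ and $\sigma_n=n^\kappa d_n$ with $t\in\Lambda$ and $d_n\to0$, we take $\tau_n=n^{2\kappa''}/p_*(t)$. The functions $p_*$ and $q_*$ are continuous, being locally uniform limits. Hence \eqref{eq:hyp} gives, locally uniformly in $\xi$,
\begin{equation}\label{eq:coeff}
\tilde p_n(\xi)\to1,\qquad
\tilde q_n(\xi)=\frac{(nd_n)^2}{p_*(t)}\big(q_*(t+d_n\xi)-\omega+O(n^{-1})\big).
\end{equation}

\subsection*{Preparatory Step 2: convergence of the projections}

Let $G$ be the set of all limits in $L^2(\tilde\Lambda)\oplus L^2(\tilde\Lambda)$ of sequences $(u_n,\tilde L_nu_n)$ with $u_n\in D(\tilde L_n)$. It is a closed subspace, because it is the null space of the continuous seminorm $\limsup_n\operatorname{dist}(\,\cdot\,,\operatorname{graph}\tilde L_n)$.

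\begin{Lemma}\label{lem:key}
Let $U$ be unitary on $L^2(\tilde\Lambda)$, let $m$ be a nonzero real polynomial, and put $W=L^2(\tilde\Lambda,(1+m(k)^2)\,dk)$. If $(Ug,U(mg))\in G$ for all $g$ in a set whose span is dense in $W$, then
\[
\tilde K_n\conv{s}U\chi_{\{m<0\}}U^*.
\]
\end{Lemma}

\begin{proof}
Since $G$ is a closed subspace, $(Ug,U(mg))\in G$ for every $g\in W$. Put
\[
N(g)=\limsup_{n\to\infty}\|\tilde K_nUg\|\leq\|g\|.
\]
Apply \eqref{eq:basic} to a sequence with $(u_n,\tilde L_nu_n)\to(Ug,U(mg))$. As $\|\tilde K_n\|\leq1$, this gives
\[
N(g)\leq N\big((1-\eps m)g\big),\qquad g\in W,\quad\eps>0.
\]
If $g\in L^2$ vanishes outside $\{0<m<1/\eps\}$, all the functions $(1-\eps m)^jg$ lie in $W$. By iteration and dominated convergence,
\[
N(g)\leq N\big((1-\eps m)^jg\big)\leq\|(1-\eps m)^jg\|\to0\qquad(j\to\infty).
\]
As $\eps$ varies, such $g$ are dense in $L^2(\{m>0\})$. Hence $\tilde K_nUg\to0$ on that space.

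For $u\in D(\tilde L_n)$ we have $(I-\tilde K_n)u=\chi_{[0,\infty)}(\tilde L_n)u$. So \eqref{eq:basic} also holds with $I-\tilde K_n$ and $-\tilde L_n$ in place of $\tilde K_n$ and $\tilde L_n$, and the same argument gives $(I-\tilde K_n)Ug\to0$ on $L^2(\{m<0\})$. Since $m\neq0$ almost everywhere, the lemma follows.
\end{proof}

\subsection*{Preparatory Step 3: test functions}

In each scaling we shall find that $\tilde p_n\to\tilde p>0$ and $\tilde q_n\to\tilde q$ locally uniformly in $\tilde\Lambda$, with smooth limits. Write $\tilde Lu=-(\tilde pu')'+\tilde qu$. This is only a differential expression, and we never assign a domain to it. Call a smooth function $u$ \emph{admissible} if $(u,\tilde Lu)\in G$.

Every $u\in C_0^\infty(\tilde\Lambda)$ is admissible. To see this we match the fluxes $\tilde p_nu_n'$ and $\tilde pu'$, as is customary in one-dimensional homogenization. Fix a nonzero $\psi\geq0$ in $C_0^\infty(\tilde\Lambda)$ and an interval $[a,b]\subset\tilde\Lambda$ containing the supports of $u$ and $\psi$. For large $n$ put
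\[
u_n(\xi)=\int_a^\xi\frac{\tilde pu'-c_n\psi}{\tilde p_n},
\]
where the constant $c_n$ is determined by $u_n(b)=0$. Then $u_n\in C_0^\infty(\tilde\Lambda_n)\subset D(\tilde L_n)$. Since $\int u'=0$, we have $c_n\to0$. Thus $u_n\to u$ and $\tilde L_nu_n=-(\tilde pu')'+c_n\psi'+\tilde q_nu_n\to\tilde Lu$ uniformly, with supports in $[a,b]$.

Fix a function $\theta\in C_0^\infty(-1,1)$ that equals $1$ near $0$. If $\tilde\Lambda=\R$ and $\tilde L$ has polynomial coefficients, then every Schwartz function $u$ is admissible too. Indeed, $\theta(\xi/R)u\to u$ in Schwartz space as $R\to\infty$, and $G$ is closed.

\subsection*{Limit Step 1: the bulk}

Here $d_n=1/(n\tilde\rho(t))$, so \eqref{eq:coeff} gives $\tilde Lu=-u''-\pi^2u$. The unitary Fourier transform
\[
Fg(\xi)=(2\pi)^{-1/2}\int_\R e^{ik\xi}g(k)\,dk
\]
maps $g\in C_0^\infty(\R)$ to a Schwartz function with $\tilde LFg=F((k^2-\pi^2)g)$. Lemma~\ref{lem:key}, with $m(k)=k^2-\pi^2$, yields $\tilde K_n\conv{s}F\chi_{(-\pi,\pi)}F^*$. The kernel of this projection is
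\[
\frac1{2\pi}\int_{-\pi}^\pi e^{ik(\xi-\eta)}\,dk=K_{\rm Dyson}(\xi,\eta).
\]

\subsection*{Limit Step 2: the limit law}

Strong convergence gives a lower bound for the density, and since the total mass is known, no upper bound is needed. Consider the probability densities on $\R$ given by
\[
\bar\rho_n(t)=n\int_t^{t+1/n}\tilde\rho_n(y)\,dy.
\]
Fix $t$ with $\tilde\rho(t)>0$ and use the bulk scaling at $t$. Let $(e_i)$ be an orthonormal basis of $L^2(J)$, where $J=(0,\tilde\rho(t))$. A change of variables and Parseval's identity give
\[
\bar\rho_n(t)=\int_J\tilde K_n(\xi,\xi)\,d\xi=\sum_i\|\tilde K_ne_i\|^2.
\]
By Limit Step~1, Fatou's lemma, and Parseval's identity again,
\[
\liminf_{n\to\infty}\bar\rho_n(t)\geq\int_{-\pi}^\pi\sum_i|F^*e_i(k)|^2\,dk=|J|=\tilde\rho(t).
\]
If $\tilde\rho$ has mass one, dominated convergence gives, as in Scheff\'e's lemma,
\[
\int|\tilde\rho-\bar\rho_n|=2\int(\tilde\rho-\bar\rho_n)_+\to0.
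\]
Finally, $\bar\rho_n$ arises from $\tilde\rho_n$ by moving mass through a distance of at most $1/n$. Therefore $\tilde\rho_n(t)\,dt\conv{w}\tilde\rho(t)\,dt$.

\subsection*{Limit Step 3: the soft edge}

Now $t=t_*$ and $n^2d_n^3=p_*(t_*)/q_*'(t_*)$. Since $q_*(t_*+d_n\xi)-\omega=q_*'(t_*)d_n\xi+o(d_n)$ and $n^{-1}=o(d_n)$, formula \eqref{eq:coeff} gives $\tilde Lu=-u''+\xi u$. By Lemma~\ref{lem:airy}, the transform
\[
Ag(\xi)=\int_\R\Ai(\xi+k)g(k)\,dk
\]
is unitary and maps $g\in C_0^\infty(\R)$ to a Schwartz function. Airy's equation $\Ai''(x)=x\Ai(x)$ shows that $\tilde LAg=A(-kg)$. Lemma~\ref{lem:key}, with $m(k)=-k$, yields $\tilde K_n\conv{s}A\chi_{(0,\infty)}A^*$. By Lemma~\ref{lem:airy}, this is the assertion.

\subsection*{Limit Step 4: the hard edge}

Take $\tau_n=4/(\sigma_np'(0))$. By \eqref{eq:hyp} and \eqref{eq:hard}, uniformly on every interval $(0,R]$,
\begin{equation}\label{eq:hardcoeff}
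\frac{\tilde p_n(\xi)}{4\xi}=\frac{p(\sigma_n\xi)}{p'(0)\sigma_n\xi}\to1,\qquad
z_n(\xi):=\tilde q_n(\xi)-\frac{\alpha^2}{\xi}=O(\sigma_n)-\frac{\lambda_n}{\omega n^{2\kappa'}}\to-1.
\end{equation}
Thus $\tilde Lu=-4(\xi u')'+(\alpha^2/\xi-1)u$, which means that
\begin{equation}\label{eq:conj}
\tilde L(\xi^{\alpha/2}h)=-\xi^{\alpha/2}\big(4(\xi h')'+4\alpha h'+h\big).
\end{equation}
We claim that \emph{$u=\xi^{\alpha/2}h$ is admissible whenever $h$ is smooth on $[0,\infty)$ and vanishes for large $\xi$.}

Granting this, the functions $f_a(\xi)=\xi^{\alpha/2}e^{-a\xi/2}$, $a>0$, are admissible: multiply by $\theta(\xi/R)$, use \eqref{eq:conj}, and let $R\to\infty$. Put $m(k)=k-1$. By Lemma~\ref{lem:hankel}, the $f_a$ span a dense subspace of $W$, and the Hankel transform
\[
Hg(\xi)=\frac12\int_0^\infty J_\alpha\big(\sqrt{\xi k}\big)g(k)\,dk
\]
is unitary with $Hf_a=a^{-\alpha-1}f_{1/a}$ and $\tilde LHf_a=H(mf_a)$. Lemma~\ref{lem:key} yields $\tilde K_n\conv{s}H\chi_{(0,1)}H^*$. By Lemma~\ref{lem:hankel}, this is the assertion. It remains to prove the claim.

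\subsubsection*{The case $\alpha\geq1$}

Put $v_\delta=\theta(\xi/\delta)u$. Then $u-v_\delta\in C_0^\infty(0,\infty)$ is admissible, and $v_\delta\to0$ in $L^2$ as $\delta\to0$. By \eqref{eq:conj}, the function $\tilde Lv_\delta$ is $O(\delta^{\alpha/2-1})$ and vanishes outside $(0,\delta)$. It is therefore bounded in $L^2$ and tends to $0$ weakly. A closed subspace is weakly closed, so $(u,\tilde Lu)\in G$.

\subsubsection*{The case $0\leq\alpha<1$}

If $p$ is $C^2$ up to $0$, the constant sequence $u_n=u$ will do. To use no more than \eqref{eq:hard}, we adapt the factor $\xi^{\alpha/2}$ to $\tilde L_n$ by Jacobi's ground state substitution. Let $h$ be supported in $[0,R)$, with $R>1$. Take the function $r$ of Lemma~\ref{lem:riccati} and put $r_n(\xi)=4r(\sigma_n\xi)/p'(0)$. For large $n$ we have, on $(0,R]$,
\[
r_n\geq0,\qquad r_n'+r_n^2/\tilde p_n=\alpha^2/\xi,\qquad r_n(0^+)=2\alpha,
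\]
and $r_n\to2\alpha$ uniformly. Define $u_n=w_nh_n$ on $(0,R]$, and $u_n=0$ beyond, where
\[
w_n(\xi)=\exp\int_1^\xi\frac{r_n}{\tilde p_n},\qquad
h_n(\xi)=-\int_\xi^R\frac{4\eta h'(\eta)}{\tilde p_n(\eta)}\,d\eta.
\]
Then $(\tilde p_nw_n')'=\alpha^2w_n/\xi$ and $\tilde p_nh_n'=4\xi h'$, so that
\[
\tilde L_nu_n=-w_n\big(4(\xi h')'+2r_nh_n'-z_nh_n\big).
\]
By \eqref{eq:hardcoeff}, $h_n\to h$ and $h_n'\to h'$ uniformly. Also $w_n\to\xi^{\alpha/2}$ pointwise, and boundedly because $0<w_n\leq w_n(R)$. Comparison with \eqref{eq:conj} shows that $u_n\to u$ and $\tilde L_nu_n\to\tilde Lu$ in $L^2$. For fixed $n$ and $\xi\to0$,
\[
2\xi u_n'-\alpha u_n=w_n\big((2\xi r_n/\tilde p_n-\alpha)h_n+2\xi h_n'\big)\to0.
\]
So $u_n$ satisfies the dilation invariant condition \eqref{eq:bc}. It also vanishes near the right endpoint, and hence belongs to $D(\tilde L_n)$. This proves the claim and completes the proof of Theorem~\ref{thm:main}.\qed

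\section{Application to the classical ensembles}\label{sec:classical}

The hypotheses of the theorem are checked for the Hermite, Laguerre, and Jacobi kernels in \cite[Section~3]{B}. For fixed $\alpha,\beta\geq0$ the data are as follows.
\[
\begin{array}{l|c|c|c|c|c}
\text{weight}&\kappa&p_*(t)&q_*(t)&\omega&\pi\tilde\rho(t)\\ \hline
e^{-x^2}&1/2&1&t^2&2&(2-t^2)_+^{1/2}\\
x^\alpha e^{-x}&1&t&t/4&1&(1/t-1/4)_+^{1/2}\\
x^\alpha(1-x)^\beta&0&t(1-t)&0&1&(t(1-t))^{-1/2}
\end{array}
\]
Each $\tilde\rho$ has mass one. By Limit Step~2, the semicircle, Marchenko--Pastur, and arcsine laws for these ensembles follow from the differential equations, with no pointwise information about the kernels.

\appendix
\section{Appendices}

\subsection{The Airy and Hankel transforms}

We use the following standard facts \cite[Chapters~9 and~10]{NIST}. The function $\Ai$ is bounded on $\R$, decays exponentially at $+\infty$, and equals $(2\pi)^{-1}\int_\R e^{i(y^3/3+xy)}\,dy$ as a tempered distribution. For $\alpha\geq0$ and $x>0$,
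\[
J_\alpha(\sqrt x)=\sum_{j\geq0}\frac{(-1)^j(x/4)^{j+\alpha/2}}{j!\,\Gamma(j+\alpha+1)},\qquad|J_\alpha(\sqrt x)|\leq1.
\]

\begin{Lemma}\label{lem:airy}
The transform $A$ preserves Schwartz space and extends to a unitary operator on $L^2(\R)$. For $J\subset(s,\infty)$ we have $A\chi_{(0,\infty)}A^*\chi_J=K_{\rm Airy}\chi_J$.
\end{Lemma}

\begin{proof}
Airy's integral says that $A=FMF$ on Schwartz space, where $M$ is multiplication by $e^{iy^3/3}$. Each factor is unitary and preserves that space. Since $\Ai$ is real and bounded, both $A$ and $A^*$ are given on $L^1\cap L^2$ by the kernel $\Ai(\xi+k)$. For $u\in L^1(J)\cap L^2(J)$, the decay of $\Ai$ and Fubini's theorem give $A\chi_{(0,\infty)}A^*u=K_{\rm Airy}u$. This extends to all $u\in L^2(J)$ because $K_{\rm Airy}(\xi,\cdot)\in L^2(J)$ for each~$\xi$.
\end{proof}

\begin{Lemma}\label{lem:hankel}
Let $\alpha\geq0$ and $m(k)=k-1$, and let $\tilde L$ be as in \eqref{eq:conj}. The functions $f_a(k)=k^{\alpha/2}e^{-ak/2}$, $a>0$, span a dense subspace of $W=L^2((0,\infty),(1+m^2)\,dk)$, and
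\begin{equation}\label{eq:weber}
Hf_a=a^{-\alpha-1}f_{1/a},\qquad\tilde LHf_a=H(mf_a).
\end{equation}
The transform $H$ extends from $W$ to a unitary operator on $L^2(0,\infty)$. For bounded $J$ we have $H\chi_{(0,1)}H^*\chi_J=K^{(\alpha)}_{\rm Bessel}\chi_J$.
\end{Lemma}

\begin{proof}
If $g$ is orthogonal in $W$ to all $f_a$, the Laplace transform of $k^{\alpha/2}(1+m^2)g$ vanishes, so $g=0$. Hence the span is dense in $W$, and therefore in $L^2$.

The first identity in \eqref{eq:weber}, which is Weber's integral, follows by integrating the series of $J_\alpha$ term by term. Applying $-2\,\partial/\partial a$ to it gives
\[
H(kf_a)=\big(2(\alpha+1)a^{-1}-\xi a^{-2}\big)Hf_a.
\]
By \eqref{eq:conj}, the right side equals $(\tilde L+1)Hf_a$. This is the second identity.

Next,
\[
\langle f_a,f_b\rangle=\Gamma(\alpha+1)\Big(\frac2{a+b}\Big)^{\alpha+1}=(ab)^{-\alpha-1}\langle f_{1/a},f_{1/b}\rangle=\langle Hf_a,Hf_b\rangle,
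\]
and $H^2f_a=f_a$. So $H$ extends from the span of the $f_a$ to a unitary operator with $H^*=H$. As $W$ embeds continuously in $L^1$ and $J_\alpha$ is bounded, this extension is given by the integral formula on all of $W$. In particular, the formula holds for $L^2$ functions of bounded support, and Fubini's theorem gives the last assertion.
\end{proof}

\subsection{A Riccati equation at the hard edge}

\begin{Lemma}\label{lem:riccati}
Under \eqref{eq:hard}, the equation $r'+r^2/p=\gamma^2/x$ has a solution $r\geq0$ on $(0,\frac12]$ with $r(0^+)=\gamma\sqrt{p'(0)}$.
\end{Lemma}

\begin{proof}
For $\gamma=0$ take $r=0$. Otherwise $\nu(x)=\gamma\sqrt{p(x)/x}$ extends to a positive continuous function on $[0,\frac12]$, and the equation reads $pr'=\nu^2-r^2$. A positive solution decreases while it is above $\nu$ and increases while it is below. So the solution with $r_\delta(\delta)=\nu(\delta)$ exists on $[\delta,\frac12]$ and satisfies
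\[
\min_{[0,x]}\nu\leq r_\delta(x)\leq\max_{[0,x]}\nu.
\]
The equation then bounds $r_\delta'$ on compact subsets of $(0,\frac12]$, uniformly in $\delta$. By the Arzel\`a--Ascoli theorem, $r_\delta$ converges locally uniformly along some sequence $\delta\to0$. The limit $r$ is a solution with the same bounds, whence $r(0^+)=\nu(0)$.
\end{proof}

\end{document}
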